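# Two-player impulse games with unrestricted costs: precommitment selects the extremal solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero-sum stochastic differential games in which both players use both continuous and impulse controls, with time- and state-dependent impulses. We assume no monotonicity, subadditivity, commutativity, terminal compatibility or no-free-loop condition. The game in which one player precommits to a bound on his number of impulses always has a value. It is the least viscosity solution of the double-obstacle Isaacs inequality if the maximizer precommits, and the greatest if the minimizer does. At each initial point, precommitment is irrelevant for all but countably many values of a fixed cost. Exceptions do occur, and we give a criterion excluding them that is strictly weaker than the no-free-loop condition.

## 1. Introduction

**Known results.** Azimzadeh [Az] proved that a game between one impulse player and one continuous player has a value, which is the unique bounded solution of a quasi-variational inequality. The impulse player precommits to a bound on his number of impulses. Jumps and costs are independent of the state, costs are subadditive, and a terminal condition on the value functions is assumed. Section 7 of [Az] asks for state-dependent impulses, and for games in which both players use impulse and continuous controls with unrestricted costs.

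For one impulse player, Perninge [P1] removed precommitment and allowed state dependence, assuming confined jumps as in (H3b) below. For two impulse players, Cosso [Co] treated state-independent costs that are nonincreasing in time and satisfy strict triangle inequalities. Weaker hypotheses are proposed in [EM], but see Example B.

The strongest results I know for two impulse players are Perninge's [P2, P3]. They allow state dependence but have no continuous controls. They assume confined jumps, terminal compatibility, and a *no-free-loop condition*: at each time, locally uniformly in the state, a chain of impulses that returns close to its starting point has net cost bounded away from zero. In [P2], truncations give a subsolution and a supersolution, and this condition gives comparison. In [P3], the game is shown to have a value if, in addition, the players' impulses commute.

**What is new.**

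- Theorem 1 extends the value theorem of [Az] to both settings asked for there, without the no-free-loop, commutativity or terminal assumptions. For bounded payoffs it needs no confinement either.
- Theorem 2 shows, in the same generality, that the game without precommitment has a value for generic costs.
- Theorem 3 gives uniqueness under a condition strictly weaker than the no-free-loop condition.
- Theorem 4 shows that uniqueness can fail and precommitment can matter, so Theorems 1 and 2 cannot be strengthened to an unconditional uniqueness statement.

We do not treat the BSDE payoffs of [P1, P2], and we do not reprove Cosso's uniqueness theorem for unconfined jumps. Our players may react to an impulse at the instant it occurs, and our theorems hold for a whole range of strategy classes. Section 7 returns to the exact formulation of [Az].

**Methods and credit.** The main point is that comparison always holds once one player's cost is shifted by an arbitrarily small constant (Proposition 5.2). A precommitted player barely notices such a shift. The scaling in the proof is related to K. Ishii's strict supersolutions [I]. Strategies come from a finite version of the stochastic Perron method of Bayraktar and Sîrbu [BS, S], used for robust switching in [BCP]. Following impulses through a set of maximum points, as in Theorem 3, is classical for switching systems [IK].

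## 2. Setting and results

### 2.1 Data

Let $E=[0,T]\times\mathbb R^d$, with $T>0$ and points $p=(t,x)$. Topological notions are relative to $E$. Player 1 maximizes and player 2 minimizes. Their control sets $A$ and $B$ are nonempty compact metric spaces.

**(H1)** The functions $\mu,\sigma,f$ on $E\times A\times B$ and $g$ on $\mathbb R^d$ are continuous. Both $\mu$ and $\sigma$ are uniformly Lipschitz in $x$. The Isaacs condition holds: the minimum and maximum may be exchanged in
$$H(p,\xi,S)=\min_{b}\max_{a}\{\mu\cdot\xi+\tfrac12\operatorname{tr}(\sigma\sigma^\top S)+f\}(p,a,b).$$
This is automatic if $A$ or $B$ is a point.

**(H2)** At $p$, player $i$ has a possibly empty set $Z_i(p)\subset\mathbb R^m$ of impulses. On $\mathcal Z_i=\{(p,z):z\in Z_i(p)\}$, the new state $\Gamma_i(p,z)$ and the cost $c_i(p,z)$ are continuous, and $\inf c_i>0$. Moreover:

1. $\{(p,z)\in\mathcal Z_i:p\in C,\ c_i(p,z)\le r\}$ is compact for all compact $C$ and all $r$.
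2. If $(p,z)\in\mathcal Z_i$, then $\operatorname{dist}(z,Z_i(p'))\to0$ as $p'\to p$.

This covers fixed closed sets with coercive costs, and Hausdorff-continuous compact sets.

**(H3)** One of the following holds.

- **(H3a)** $f$ and $g$ are bounded. We then put $C_0=\|g\|_\infty+T\|f\|_\infty$.
- **(H3b)** $f$ and $g$ have polynomial growth in $x$, and $|\Gamma_i(t,x,z)|\le R\vee|x|$ for some $R$.

These hypotheses are assumed throughout. Let $\mathcal G$ be the class of bounded functions on $E$ under (H3a), and of functions of polynomial growth under (H3b).

Write $p^z=(t,\Gamma_i(p,z))$, the player being clear from context, and
$$\mathcal L^{ab}\varphi=\partial_t\varphi+\mu\cdot D\varphi+\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\varphi).$$
A superscript $(\lambda_1,\lambda_2)$, with $\lambda_i>-\inf c_i$, refers to the game with costs $c_i+\lambda_i$.

### 2.2 The equation

With $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$, put
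$$\mathcal Mu(p)=\sup_{z\in Z_1(p)}[u(p^z)-c_1(p,z)],\qquad \mathcal Nu(p)=\inf_{z\in Z_2(p)}[u(p^z)+c_2(p,z)].$$
Let $F[u]=-\partial_tu-H(p,Du,D^2u)$ for $t<T$, and $F[u]=u-g$ for $t=T$. The equation is
$$\max\{u-\mathcal Nu,\ \min\{u-\mathcal Mu,\ F[u]\}\}=0\quad\text{on }E.\tag{1}$$

For upper semicontinuous (usc) $u$ and $t<T$, "$F[u](p)\le0$" means that $F[\varphi](p)\le0$ for every $\varphi\in C^2$ such that $u-\varphi$ has a local maximum at $p$. For lower semicontinuous (lsc) $w$, "$F[w](p)\ge0$" is defined with local minima.

- A *subsolution* is a usc $u\in\mathcal G$ such that $u\le\mathcal Nu$ everywhere, and $F[u]\le0$ wherever $u>\mathcal Mu$.
- A *supersolution* is an lsc $w\in\mathcal G$ such that, wherever $w<\mathcal Nw$, both $w\ge\mathcal Mw$ and $F[w]\ge0$.
- A *solution* is a function whose usc envelope $u^*$ is a subsolution and whose lsc envelope $u_*$ is a supersolution.

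This is the usual viscosity notion. Indeed, every $p$ with $t<T$ is a limit of points $p_n$ at which a test function touches $u$, with $u(p_n)\to u(p)$. The obstacle inequalities pass to this limit by Lemma 3.1.

### 2.3 The game

Fix a filtered probability space satisfying the usual conditions, with a Brownian motion $W$. A *play* from $(t,x)$ consists of progressively measurable controls $a,b$ and impulses $(\tau_k,i_k,z_k)_{k\ge1}$. Here $t=\tau_0\le\tau_1\le\cdots$ are stopping times in $[t,T]\cup\{\infty\}$, almost surely only finitely many of them finite. On $\{\tau_k\le T\}$, the player $i_k$ and his impulse $z_k\in Z_{i_k}(\tau_k,X^{k-1}_{\tau_k})$ are $\mathcal F_{\tau_k}$-measurable. The state after $k$ impulses solves
$$dX^k_s=\mu(s,X^k_s,a_s,b_s)\,ds+\sigma(s,X^k_s,a_s,b_s)\,dW_s,$$
with $X^0_t=x$ and $X^k_{\tau_k}=\Gamma_{i_k}(\tau_k,X^{k-1}_{\tau_k},z_k)$. Put $X_s=X^k_s$ for $\tau_k\le s<\tau_{k+1}$.

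Let $N_i$ be the number of player $i$'s impulses and $K_i$ their total cost. We require $\mathbb EK_1<\infty$ or $\mathbb EK_2<\infty$. The payoff of a play $\pi$ is
$$J(\pi)=\mathbb E\Big[\int_t^Tf(s,X_s,a_s,b_s)\,ds+g(X_T)-K_1+K_2\Big],$$
which is well defined by (4) below.

Several impulses may occur at one time. We therefore call a pair $(s,k)$ with $\tau_k\le s\le\tau_{k+1}\wedge T$ a *moment*, and $(s,X^k_s)$ its *position*.

A *list strategy* for player $i$ consists of open sets $O_0=E,O_1,\dots,O_n$, instructions numbered $0,\dots,n$, and Borel maps $\iota_j:E\to\{0,\dots,j\}$ with $p\in O_{\iota_j(p)}$. From $p$, the player starts with instruction $\iota_n(p)$. When instruction $j\ge1$ ends at position $p'$, instruction $\iota_{j-1}(p')$ starts at that moment.

Instruction 0 is *idle*: use a fixed control value and make no impulse for the rest of the play. An instruction $j\ge1$, started at $(s,k)$, has one of two types.

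- **Hold $e$.** The player uses the control value $e$ and makes no impulse. The instruction ends at the first moment $(r,k)$, $r\ge s$, whose position is outside $O_j$. If there is none, it ends at $(\tau_{k+1},k+1)$, after an impulse of the opponent, or it lasts to the end of the play if $\tau_{k+1}=\infty$.
- **Jump $\zeta$.** Here $\zeta(p)\in Z_i(p)$ is a Borel selection on $O_j$ with bounded cost. We require $\tau_{k+1}=s$, and impulse $k+1$ is the player's impulse $\zeta(s,X^k_s)$. If $i=1$, it may instead be any impulse of player 2, who thus has priority. The instruction ends at $(s,k+1)$.

A list strategy may also have a *cap* $q\ge1$: the player becomes idle after his $q$-th impulse. In any case he makes at most $n$ impulses.

Any two opposing list strategies have a common play, built in rounds. If player 2's current instruction is a jump, execute it. Otherwise, if player 1's is a jump, execute it. Otherwise run the diffusion with the two constant controls until it leaves one of the two open sets or reaches time $T$. Each round ends the play or a nonzero instruction, so the number of rounds is bounded.

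We identify a strategy with the set of plays from $p$ that follow it. Classes $\mathbb S_1,\mathbb S_2$ of strategies are *admissible* if:

- **(S1)** $\mathbb S_i$ contains the list strategies of player $i$.
- **(S2)** Each member of $\mathbb S_i$ has a play in common with each list strategy of the opponent.

The list strategies form the smallest admissible classes. Condition (S2) only asks that a strategy can be played against these simple opponents.

Fix any admissible classes. Let $\Pi_q$ be the set of plays with $N_1\le q$ almost surely. As in [Az], the values when player 1 precommits are $v^\pm=\sup_qv_q^\pm$, where
$$v_q^-(p)=\sup_{\alpha\in\mathbb S_1,\ \alpha\subset\Pi_q}\ \inf_{\pi\in\alpha}J(\pi),\qquad v_q^+(p)=\inf_{\beta\in\mathbb S_2}\ \sup_{\pi\in\beta\cap\Pi_q}J(\pi).$$
The values when player 2 precommits are defined symmetrically, with $N_2\le q$ and $\inf_q$. The values without precommitment are
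$$V^-(p)=\sup_{\alpha\in\mathbb S_1}\inf_{\pi\in\alpha}J(\pi),\qquad V^+(p)=\inf_{\beta\in\mathbb S_2}\sup_{\pi\in\beta}J(\pi).$$

### 2.4 Results

**Theorem 1.**

(a) Equation (1) has a least solution $\underline V$, which is lsc, and a greatest solution $\overline V$, which is usc. Every supersolution is at least $\underline V$, and every subsolution is at most $\overline V$. Moreover,
$$\underline V=\sup_{\varepsilon>0}\overline V^{(\varepsilon,0)},\qquad \overline V=\inf_{\varepsilon>0}\underline V^{(0,\varepsilon)}.\tag{2}$$

(b) If player 1 precommits, the game has the value $v^-=v^+=\underline V$. If player 2 precommits, it has the value $\overline V$.

(c) We have $\underline V\le V^\pm\le\overline V$. For the smallest classes, $V^-=\underline V$ and $V^+=\overline V$. Hence the game without precommitment has a value everywhere, for all admissible classes, if and only if (1) has a unique solution.

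(d) Under (H3a), $\underline V^{(2C_0/q,\,0)}\le v_q^\pm\le\underline V$ for all $q\ge1$.

In the next theorem a superscript $s$ means $(s,0)$, and $s$ ranges over $I=(-\inf c_1,\infty)$.

**Theorem 2.**

(a) For each $p$, $\underline V^s(p)=\overline V^s(p)$ for all but countably many $s$.

(b) For all but countably many $s$, the set $\{\underline V^s=\overline V^s\}$ is a dense $G_\delta$ of full Lebesgue measure. At its points, all solutions and all the values in Theorem 1(b,c) coincide and are continuous.

(c) Under (H3a), $\int_I\big(\overline V^s(p)-v_q^{\pm,s}(p)\big)\,ds\le4C_0^2/q$. The order $1/q$ is sharp.

Fix $t$ and a set $K\subset\mathbb R^d$. Let $\mathcal M_K,\mathcal N_K$ be the intervention operators at time $t$ that use only impulses landing in $K$. A *stalemate* is a time $t$, a nonempty compact $K$ and a function $\phi\in C(K)$ such that $\phi\le\mathcal N_K\phi$ and, at each point of $K$, either $\phi=\mathcal N_K\phi$ or $\phi=\mathcal M_K\phi$.

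**Theorem 3.** Suppose that one player has no impulses, or that (H3b) holds and there is no stalemate. Then $\underline V=\overline V$. This function is continuous, is the unique solution of (1), and is the value with or without precommitment.

The no-free-loop condition excludes stalemates. Indeed, a stalemate gives an infinite chain of impulses $x_0,x_1,\ldots$ in $K$ whose net cost between $x_k$ and $x_l$ is $\phi(x_l)-\phi(x_k)$. By compactness, this cost and $|x_l-x_k|$ can be made arbitrarily small together. The converse fails.

**Example A.** Let player $i$ be able to reset the state to any point of a nonempty compact set $D_i$, at a constant cost $c_i$. There are loops of net cost $kc_1-lc_2$ for all $k,l\ge1$. So the no-free-loop condition fails for *every* pair of costs.

In a stalemate, $\phi$ is nonconstant and takes only the values $m=\max_{K\cap D_1}\phi-c_1$ and $n=\min_{K\cap D_2}\phi+c_2$. Since $m+c_1$ and $n-c_2$ are values of $\phi$, we get $m+c_1=n$ and $n-c_2=m$. Thus Theorem 3 applies whenever $c_1\ne c_2$.

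**Theorem 4.** Suppose that every impulse of either player can be reversed by the other player, at the same time and the same cost. Let $V_i$ be the continuous value of the game in which only player $i$ keeps his impulses. Then $\overline V=V_1$ and $\underline V=V_2$.

In such a game, the player who precommits loses the entire benefit of his impulses.

**Example B.** Take $d=T=1$, $\mu=0$, $\sigma=\sqrt2$, $f=5\cos x$, $g=0$, $Z_i=\mathbb R$, $\Gamma_i=x+z$ and $c_i=1+|z|$. Without impulses, the payoff from $(0,x)$ is $5(1-e^{-1})\cos x$. In the game defining $V_1$, player 1 may do nothing. In the game defining $V_2$, player 2 may jump at once from $0$ to $x=\pi$. Hence
$$\underline V(0,0)\le1+\pi-5(1-e^{-1})<1,\qquad \overline V(0,0)\ge5(1-e^{-1})>3.$$
So (1) has two bounded continuous solutions, both zero at $t=T$. These data satisfy hypotheses (H1)–(H4) of the arXiv version of [EM]. The uniqueness announced there therefore cannot hold under those hypotheses alone.

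## 3. Preliminaries

By (H3), if $u\in\mathcal G$, then $u(p^z)$ is bounded as $p$ ranges over a compact set and $z$ over all impulses.

**Lemma 3.1.**

(a) If $u\in\mathcal G$ is usc, so are $\mathcal Mu$ and $\mathcal Nu$, and the supremum in $\mathcal Mu(p)$ is attained when $Z_1(p)\neq\emptyset$. If $u\in\mathcal G$ is lsc, so are $\mathcal Mu$ and $\mathcal Nu$, and the infimum in $\mathcal Nu(p)$ is attained when $Z_2(p)\ne\emptyset$.

(b) Every neighbourhood of $(p,z)$ in $\mathcal Z_i$ contains the graph of a Borel selection with bounded cost, defined on a neighbourhood of $p$.

*Proof.* (a) Let $u$ be usc. Then $\mathcal Nu$ is usc by (H2.2). Suppose $p_n\to p$ and $u(p_n^{z_n})-c_1(p_n,z_n)\to\ell>-\infty$. The costs are bounded, so by (H2.1) a subsequence of $z_n$ converges to some $z\in Z_1(p)$. Then $u(p^z)-c_1(p,z)\ge\ell$. This gives upper semicontinuity of $\mathcal Mu$ and attainment. The lsc case is symmetric.

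(b) For small $\delta$, the set $\{(p',z')\in\mathcal Z_i:|p'-p|\le\delta,\ |z'-z|\le\delta\}$ lies in the neighbourhood and has bounded cost. It is compact by (H2.1). Its sections are nonempty for $p'$ near $p$ by (H2.2). Select the lexicographically least point of each section. ∎

There is a nonnegative $\Xi\in C^2\cap\mathcal G$ with
$$\Xi(T,\cdot)\ge|g|,\qquad \mathcal L^{ab}\Xi+|f|\le0,\qquad \Xi(p^z)\le\Xi(p).\tag{3}$$
Under (H3a), take $\Xi=\|g\|_\infty+(T-t)\|f\|_\infty$. Under (H3b), take $\Xi=Ce^{\gamma(T-t)}\Psi_k$, where $\Psi_k=1+((|x|^2-R^2)^+)^k$ and $k\ge3$, $C$, $\gamma$ are large. This works because $\mu$ and $\sigma$ have linear growth.

Let $(s,k)$ be a moment of a play, with $s$ a stopping time, $k$ being $\mathcal F_s$-measurable, and position $p'$. By Itô's formula and (3), $\Xi(r,X_r)+\int_s^r|f|$ is dominated by a nonnegative local martingale starting at $\Xi(p')$. Hence
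$$\mathbb E\Big[\int_s^T|f|\,dr+|g(X_T)|\ \Big|\ \mathcal F_s\Big]\le\Xi(p').\tag{4}$$

**Lemma 3.2.** Let $u,w\in\mathcal G$ and $\eta>0$. There are a function $\Psi(x)\ge1$ that no impulse increases, a constant $C_1$ with $|u|+|w|\le C_1\Psi$, and $\Phi\in C^2$ such that:

1. $\Phi\ge\Psi^3$, and $\Phi/\Psi\to\infty$ as $|x|\to\infty$, uniformly in $t$.
2. $\Phi(T,\cdot)>|g|$, and $\mathcal L^{ab}\Phi+|f|<0$ for all $a,b$.
3. $\Phi(p^z)\le\Phi(p)+\eta$ whenever $c_i(p,z)\le2C_1\Psi(x)$. Under (H3b), $\Phi(p^z)\le\Phi(p)$ for all impulses.

*Proof.* Under (H3b), take $\Psi=\Psi_k$ and $\Phi=Ce^{\gamma(T-t)}\Psi^3$, with $k,C,\gamma$ large.

Under (H3a), take $\Psi=1$. By (H2.1), choose $r_0=1$ and $r_{n+1}\ge2r_n$ so that impulses of cost at most $2C_1$ from $\{|x|\le2r_n\}$ land in $\{|x|\le r_{n+1}\}$. Let $\chi:\mathbb R^d\to[0,1]$ be smooth, equal to 0 for $|x|\le1$ and to 1 for $|x|\ge2$. Put
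$$\Theta(x)=1+\sum_{n\ge0}\chi(x/r_n).$$
Then $\Theta\to\infty$, and $\mathcal L^{ab}\Theta$ is bounded. If $n$ is the least index with $|x|\le2r_n$, then $\Theta(x)\ge n+1$, while $\Theta\le n+2$ after such an impulse. Take $\Phi=\Xi+1+\eta e^{-\gamma t}\Theta$ with $\gamma>\sup|\mathcal L^{ab}\Theta|$. ∎

**Lemma 3.3.** Let $u\in\mathcal G$ be usc. Suppose $u(p)>\mathcal Mu(p)$ and $F[u](p)\le0$ fails. Then there are a bounded open $O\ni p$, a function $\varphi\in C^2$ and $b\in B$ such that $\varphi(p)<u(p)$ and:

- $\max_a(\mathcal L^{ab}\varphi+f)<0$ and $\varphi>\mathcal Mu$ on $\overline O$;
- $\varphi>u$ on $\partial O$;
- $\varphi>g$ on $\overline O\cap\{t=T\}$.

The same holds for lsc functions with all inequalities reversed, $\mathcal N$ in place of $\mathcal M$, and a fixed $a\in A$ working for all $b$.

*Proof.* Suppose $t<T$. Take a test function $\psi$ touching $u$ from above at $p$, with $F[\psi](p)>0$. Adding $|\cdot-p|^4$ makes the contact strict. Choose $b$ attaining the minimum in $H$. Let $O$ be a small ball whose closure misses $\{t=T\}$. The lsc functions $\psi-\mathcal Mu$ on $\overline O$ and $\psi-u$ on $\partial O$ have positive lower bounds. Take $\varphi=\psi-\delta$ with $\delta>0$ small.

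Suppose $t=T$. Choose $\kappa$ with $\max\{g(x),\mathcal Mu(p)\}<\kappa<u(p)$. For small $r$, both $g$ and $\mathcal Mu$ are below $\kappa$ on the closure of $O=(T-r,T]\times\{|y-x|<r\}$. Take any $b$ and
$$\varphi(s,y)=\kappa+C|y-x|^2+C'(T-s),$$
with first $C$ and then $C'$ large.

The lsc case uses the max-min form of $H$. ∎

## 4. Certificates

An *upper certificate* is a finite list of bounded open sets $O_j$, functions $\varphi_j\in C^2$ and instructions of player 2, for $1\le j\le n$. Put $O_0=E$ and $w_0=\varphi_0=\Xi$. Let $w_j=\min(w_{j-1},\varphi_j)$ on $O_j$, and $w_j=w_{j-1}$ elsewhere. We require the following.

- If instruction $j$ is "jump $\zeta$", then $\varphi_j(p)\ge w_{j-1}(p^{\zeta(p)})+c_2(p,\zeta(p))$ on $O_j$.
- If it is "hold $b$", then $\max_a(\mathcal L^{ab}\varphi_j+f)\le0$ and $\varphi_j\ge\mathcal Mw_{j-1}$ on $O_j$. Also $\varphi_j\ge w_{j-1}$ on $\partial O_j$, and $\varphi_j\ge g$ on $O_j\cap\{t=T\}$.

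A *lower certificate* uses instructions of player 1. It starts from $w_0=\varphi_0=-\Xi$ and takes maxima instead of minima. Its conditions are as follows.

- For both types of instruction, $\varphi_j\le\mathcal Nw_{j-1}$ on $O_j$.
- For "jump $\zeta$", $\varphi_j(p)\le w_{j-1}(p^{\zeta(p)})-c_1(p,\zeta(p))$ on $O_j$.
- For "hold $a$", $\min_b(\mathcal L^{ab}\varphi_j+f)\ge0$ on $O_j$. Also $\varphi_j\le w_{j-1}$ on $\partial O_j$, and $\varphi_j\le g$ on $O_j\cap\{t=T\}$.

We also call the function $w=w_n\in\mathcal G$ a certificate. Upper certificates are usc and lower ones are lsc. Each defines a list strategy: let $\iota_j(p)$ be the least $l\le j$ with $p\in O_l$ and $\varphi_l(p)=w_j(p)$.

**Lemma 4.1.** Every play $\pi$ from $p$ that follows the strategy of an upper certificate $w$ satisfies $J(\pi)\le w(p)$. For a lower certificate, $J(\pi)\ge w(p)$.

*Proof.* Consider an upper certificate. Let $j_0>j_1>\cdots$ be the instructions used and $p_0=p,p_1,\ldots$ their starting positions. Instructions start at stopping times, at which $j_l$, $p_l$ and the number of impulses already made are known.

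Put $Y_l=\varphi_{j_l}(p_l)$. Then $Y_0=w(p)$ and $Y_{l+1}=w_{j_l-1}(p_{l+1})$. Let $R_l$ be the payoff accrued during instruction $j_l$. If that instruction lasts to the end of the play, include $g(X_T)$ in $R_l$ and set all later $Y$'s and $R$'s to zero.

Each $p_{l+1}$ lies in a fixed compact set or is one impulse away from it, so the $Y_l$ are bounded. Each $R_l$ is bounded above by an integrable variable. We claim that
$$\mathbb E[R_l+Y_{l+1}]\le\mathbb E[Y_l].\tag{5}$$
Split according to the value of $j=j_l$.

- For the idle instruction, use (4) and the sign of the opponent's costs.
- For a jump, the inequality holds pathwise by definition.
- For a hold running from time $s$ to time $r$, Itô's formula gives
$$\int_s^rf\,du+\varphi_j(r,X^k_r)\le Y_l+\int_s^rD\varphi_j\cdot\sigma\,dW,$$
with a bounded stochastic integrand. The hold finishes by an exit, an impulse of player 1, or the end of the play. The conditions $\varphi_j\ge w_{j-1}$, $\varphi_j\ge\mathcal Mw_{j-1}$ and $\varphi_j\ge g$, respectively, show that the left side is at least $R_l+Y_{l+1}$.

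Summing (5) over $0\le l\le n$ gives $J(\pi)\le w(p)$.

For a lower certificate the inequalities are reversed. The only additional case is a jump pre-empted by player 2, and it is covered by $\varphi_j\le\mathcal Nw_{j-1}$. ∎

From now on, **define** $\overline V$ as the infimum of all upper certificates and $\underline V$ as the supremum of all lower certificates. They are usc and lsc, respectively. Opposing list strategies have a common play, so Lemma 4.1 gives
$$-\Xi\le\underline V\le\overline V\le\Xi.\tag{6}$$

**Lemma 4.2.** Assume (H3a) and put $\varepsilon=2C_0/q$. Let $w$ be a lower certificate for the costs $(c_1+\varepsilon,c_2)$. Its strategy, capped at $q$, guarantees $J\ge w(p)$ in the original game.

*Proof.* Repeat the preceding proof with the shifted costs. The only change occurs after the $q$-th impulse of player 1. There the next $Y$, which is at most $C_0$ by (6), is replaced by $-\Xi\ge-C_0$. Therefore $J^{(\varepsilon,0)}\ge w(p)-2C_0\,\mathbb P(N_1=q)$. Now use $J=J^{(\varepsilon,0)}+\varepsilon\,\mathbb EN_1$. ∎

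**Proposition 4.3.** $\overline V$ is a subsolution and $\underline V$ is a supersolution.

*Proof.* The conditions on an entry of an upper certificate remain true if $w_{j-1}$ is decreased. Concatenating lists therefore shows that the minimum of two upper certificates is an upper certificate. For compact $C$ and continuous $\varphi$, finite subcovers then give two facts.

- **(i)** If $\overline V<\varphi$ on $C$, some upper certificate satisfies $w<\varphi$ on $C$.
- **(ii)** If $\mathcal M\overline V<\varphi$ on $C$, some upper certificate satisfies $\mathcal Mw\le\varphi$ on $C$.

For (ii), note that $w(p^z)\le\Xi(p)$, so only impulses of cost at most $\max_C(\Xi-\varphi)$ matter. These pairs $(p,z)$ form a compact set. It is covered by the open sets $\{w(p^z)-c_1(p,z)<\varphi(p)\}$ as $w$ varies. The mirror statements hold for lower certificates, $\underline V$ and $\mathcal N$.

Suppose $\overline V(p)>\kappa>\mathcal N\overline V(p)$. Choose $z$ and an upper certificate $w$ with $w(p^z)+c_2(p,z)<\kappa$. This inequality persists near $(p,z)$. By Lemma 3.1(b), we can append to $w$ a jump on a neighbourhood of $p$, with function $\varphi\equiv\kappa$. Then $\overline V(p)\le\kappa$, a contradiction. So $\overline V\le\mathcal N\overline V$.

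Suppose $\overline V(p)>\mathcal M\overline V(p)$ and $F[\overline V](p)\le0$ fails. Take $O,\varphi,b$ from Lemma 3.3. By (i) and (ii), some upper certificate has $w\le\varphi$ on $\partial O$ and $\mathcal Mw\le\varphi$ on $\overline O$. Append "hold $b$" with $O$ and $\varphi$. Then $\overline V(p)\le\varphi(p)$, a contradiction.

Now suppose $\underline V(p)<\mathcal N\underline V(p)$. The mirror image of the last paragraph gives $F[\underline V](p)\ge0$. If $\underline V(p)<\mathcal M\underline V(p)$, choose $\kappa$ with
$$\underline V(p)<\kappa<\min\{\mathcal M\underline V(p),\mathcal N\underline V(p)\}.$$
By Lemma 3.1(a) and the mirror of (ii), there are a lower certificate $w$ and an impulse $z$ with $\mathcal Nw\ge\kappa$ near $p$ and $w(p^z)-c_1(p,z)>\kappa$. Appending a jump with function $\kappa$ gives $\underline V(p)\ge\kappa$, a contradiction. ∎

## 5. Comparison after a shift of one cost

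In this section $u$ is a subsolution for costs $(c_1,c_2)$, and $w$ is a supersolution for costs $(c_1',c_2')$, with operators $\mathcal M',\mathcal N'$. Both pairs of costs satisfy (H2). Let $\Psi,C_1,\Phi$ be given by Lemma 3.2.

**Lemma 5.1.** Let $0<h<1$ and $|\theta-1|\le h$. Suppose $u-\theta w-h\Phi$ attains a positive maximum at $p$. Then one of the following holds.

- **(N)** Some $z\in Z_2(p)$ satisfies $w(p)\ge w(p^z)+c_2'(p,z)$ and $u(p)\le u(p^z)+c_2(p,z)$.
- **(M)** We have $w(p)\ge\mathcal M'w(p)$, and some $z\in Z_1(p)$ satisfies $u(p)\le u(p^z)-c_1(p,z)$.

*Proof.* If $w(p)\ge\mathcal N'w(p)$, then (N) holds, by attainment and $u\le\mathcal Nu$. Otherwise $w(p)\ge\mathcal M'w(p)$, and (M) holds if $u(p)\le\mathcal Mu(p)$. It remains to exclude
$$u(p)>\mathcal Mu(p)\quad\text{and}\quad w(p)<\mathcal N'w(p).\tag{7}$$

If $t=T$, then (7) gives $u(p)\le g(x)\le w(p)$. Hence $(u-\theta w)(p)\le h|g(x)|<h\Phi(p)$, a contradiction.

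Let $t<T$, and put $\psi=h\Phi+|\cdot-p|^4$. Fix a compact neighbourhood $Q$ of $p$ in $[0,T)\times\mathbb R^d$. Let $\omega$ be a modulus of continuity of $(\mu,\sigma)$ on $Q\times A\times B$. Let $p_n=(t_n,x_n)$ and $p_n'=(t_n',x_n')$ maximize
$$(u-\psi)(s,y)-\theta w(s',y')-\tfrac n2|y-y'|^2-\tfrac{k_n}2|s-s'|^2$$
on $Q^2$. The penalty at a maximizer is bounded independently of $n$ and $k_n$. So we can choose $k_n\ge n$ so large that $n\,\omega(|t_n-t_n'|)^2\to0$. Since $u-\psi-\theta w$ has a strict maximum at $p$, semicontinuity gives
$$p_n,p_n'\to p,\quad n|x_n-x_n'|^2\to0,\quad u(p_n)\to u(p),\quad w(p_n')\to w(p).$$

Apply the theorem on sums [CIL, Theorem 3.2] in the variables $(t,x)$, with parameter $1/n$. It gives a limiting superjet of $u-\psi$ at $p_n$ and a limiting subjet of $\theta w$ at $p_n'$. Both have first-order part $(\rho_n,\xi_n)=(k_n(t_n-t_n'),\,n(x_n-x_n'))$. Their spatial second-order blocks satisfy
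$$S_ne\cdot e-S_n'e'\cdot e'\le3n|e-e'|^2\qquad(e,e'\in\mathbb R^d).$$

By Lemma 3.1, the strict inequalities (7) persist at points near $p$ where the value of $u$, respectively $w$, is near its value at $p$. So for large $n$ the differential inequalities apply to these limiting jets:
$$\rho_n+\partial_t\psi(p_n)+H\big(p_n,\xi_n+D\psi(p_n),S_n+D^2\psi(p_n)\big)\ge0,$$
$$\rho_n+\theta H(p_n',\xi_n/\theta,S_n'/\theta)\le0.$$
A difference of two min-max expressions is at most the maximum of the differences. Hence
$$0\le\max_{a,b}\big\{\mathcal L^{ab}\psi(p_n)+f(p_n,a,b)-\theta f(p_n',a,b)\big\}+Cn\big(|x_n-x_n'|+\omega(|t_n-t_n'|)\big)^2.$$
In the limit, $0\le h\max_{a,b}(\mathcal L^{ab}\Phi+|f|)(p)$. This contradicts Lemma 3.2. ∎

**Proposition 5.2.** Let $c_1'=c_1-\varepsilon_1$ and $c_2'=c_2+\varepsilon_2$, with constants $\varepsilon_1,\varepsilon_2\ge0$. Suppose that for some $i$, either $\varepsilon_i>0$ or player $i$ has no impulses. Then $u\le w$.

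*Proof.* Let $\kappa>0$ be a lower bound for all four costs, and take $\eta=\kappa/2$ in Lemma 3.2. Put $\theta=1+h$ if $i=1$, and $\theta=1-h$ if $i=2$.

Suppose $u>w$ somewhere. For small $h$, the function $u-\theta w-h\Phi$ attains a positive maximum at a point $p=(t,x)$ depending on $h$. There,
$$h\Psi^3\le h\Phi\le2C_1\Psi,\qquad\text{so}\qquad h\Psi(x)\le\sqrt{2C_1h}.$$

Take $z$ from Lemma 5.1. In case (N), $c_2\le c_2'\le w(p)-w(p^z)$. In case (M), $c_1'\le c_1\le u(p^z)-u(p)$. In both cases the costs of $z$ are at most $2C_1\Psi(x)$. Thus $h$ times these costs is $O(\sqrt h)$, and part 3 of Lemma 3.2 applies. By maximality,
$$(u-\theta w)(p^z)-(u-\theta w)(p)\le h\kappa/2.$$
Inserting the inequalities of Lemma 5.1 gives
$$\text{(N):}\quad \varepsilon_2+(\theta-1)c_2'\le h\kappa/2,\qquad\qquad\text{(M):}\quad \varepsilon_1-(\theta-1)c_1'\le h\kappa/2.$$

Let $i=1$. Case (N) gives $h\kappa\le h\kappa/2$, which is false. Case (M) requires player 1 to have an impulse and gives $\varepsilon_1=O(\sqrt h)$, which is false for small $h$. For $i=2$, exchange the two cases. ∎

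## 6. Proofs of the theorems

**Proof of Theorem 1.** The strategy of a lower certificate of length $n$ is contained in $\Pi_n$. Lemma 4.1 gives $v^-\ge\underline V$ by (S1), and $v^+\ge\underline V$ by (S2).

On $\Pi_q$ we have $J\le J^{(\varepsilon,0)}+q\varepsilon$. Apply Lemma 4.1 to upper certificates of the shifted game, using (S1) for $v_q^+$ and (S2) for $v_q^-$. This gives
$$v_q^\pm\le\overline V^{(\varepsilon,0)}+q\varepsilon.$$
By Propositions 4.3 and 5.2, $\overline V^{(\varepsilon,0)}\le w$ for every supersolution $w$ of (1). Letting $\varepsilon\downarrow0$ and then $q\to\infty$, we obtain
$$\underline V\le v^\pm\le\sup_{\varepsilon>0}\overline V^{(\varepsilon,0)}\le w.$$
So $\underline V$ is the least supersolution. Taking $w=\underline V$ gives $v^\pm=\underline V$ and the first identity in (2).

The results just used hold for both players. The same argument, with $N_2\le q$ and the shift $(0,\varepsilon)$, shows that $\overline V$ is the greatest subsolution, is the value when player 2 precommits, and satisfies the second identity in (2). This proves (b).

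To finish (a), we show that $\underline V$ and $\overline V$ are solutions. Put $u=\underline V^*$. Each $u_\varepsilon=\overline V^{(\varepsilon,0)}$ is a subsolution of (1), and $u=(\sup_\varepsilon u_\varepsilon)^*$. Since $u_\varepsilon\le\mathcal Nu_\varepsilon\le\mathcal Nu$ and $\mathcal Nu$ is usc, we have $u\le\mathcal Nu$.

Suppose $u(p)>\mathcal Mu(p)$ and $F[u](p)\le0$ fails. Take $O$ and $\varphi$ from Lemma 3.3. For some $\varepsilon$, the function $u_\varepsilon-\varphi$ has a positive maximum over $\overline O$, necessarily at a point $p'\in O$. There $u_\varepsilon>\varphi>\mathcal Mu\ge\mathcal Mu_\varepsilon$, so $F[u_\varepsilon](p')\le0$. This contradicts $F[\varphi](p')>0$ if $p'$ is before time $T$, and $\varphi>g$ if it is at time $T$. So $u$ is a subsolution.

Next put $w=\overline V_*$. Each $w_\varepsilon=\underline V^{(0,\varepsilon)}$ is a supersolution of (1), so $w_\varepsilon\ge\min(\mathcal Mw,\mathcal Nw)$. The right side is lsc, so $w\ge\min(\mathcal Mw,\mathcal Nw)$. The mirror image of the last paragraph gives $F[w]\ge0$ wherever $w<\mathcal Nw$. So $w$ is a supersolution, and (a) follows.

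For (c), Lemma 4.1 gives $V^-\ge\underline V$ and $V^+\le\overline V$ by (S1). It gives $V^-\le\overline V$ and $V^+\ge\underline V$ by (S2). Every list strategy uses boundedly many impulses. So for the smallest classes $V^-=v^-=\underline V$, and likewise $V^+=\overline V$.

Part (d) follows from Lemma 4.2, (S1), (S2) and (b). ∎

**Proof of Theorem 3.** If one player has no impulses, Proposition 5.2 with $\varepsilon_1=\varepsilon_2=0$ gives $\overline V\le\underline V$.

Otherwise assume (H3b). Put $u=\overline V$ and $w=\underline V$, and suppose $u>w$ somewhere. For small $h$, the function $D=u-w-h\Phi$ has a positive maximum at some $(t,\bar x)$. The set
$$K=\{x:D(t,x)=D(t,\bar x),\ \Phi(t,x)=\Phi(t,\bar x)\}$$
is nonempty and compact. On $\{t\}\times K$ the difference $u-w$ is constant. So $\phi=u(t,\cdot)|_K$ is both usc and lsc. Also $\phi\le\mathcal N_K\phi$, because $u\le\mathcal Nu$.

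Let $x\in K$ and $p=(t,x)$, and take $z$ from Lemma 5.1 with $\theta=1$. In both cases $(u-w)(p^z)\ge(u-w)(p)$, while $\Phi(p^z)\le\Phi(p)$. Maximality forces equality throughout, so $z$ lands in $K$.

In case (N) we get $u(p)=u(p^z)+c_2(p,z)$, hence $\phi(x)=\mathcal N_K\phi(x)$. In case (M) we get $\phi(x)\le\mathcal M_K\phi(x)$. The reverse inequality follows from $w(p)\ge\mathcal Mw(p)$, since $u-w$ is constant on $\{t\}\times K$. Thus $(t,K,\phi)$ is a stalemate, a contradiction.

The remaining assertions follow from Theorem 1. ∎

**Proof of Theorem 4.** By hypothesis, "$u\ge\mathcal Mu$ on $E$" and "$u\le\mathcal Nu$ on $E$" are the same family of inequalities.

The function $V_1$ solves $\min\{u-\mathcal Mu,F[u]\}=0$. Hence $V_1\le\mathcal NV_1$, so $V_1$ is a subsolution of (1) and $V_1\le\overline V$. Conversely, $\overline V$ is a subsolution of this one-obstacle equation, so $\overline V\le V_1$ by Proposition 5.2.

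The function $V_2$ solves $\max\{u-\mathcal Nu,F[u]\}=0$. Hence $V_2\ge\mathcal MV_2$, so $V_2$ is a supersolution of (1) and $\underline V\le V_2$. Conversely, $\underline V$ is a supersolution of this one-obstacle equation, so $V_2\le\underline V$. ∎

**Proof of Theorem 2.** For $s<s'$, Proposition 5.2 and (6) give
$$\underline V^{s'}\le\overline V^{s'}\le\underline V^s\le\overline V^s.$$
So the open intervals $(\underline V^s(p),\overline V^s(p))$ are pairwise disjoint, and only countably many are nonempty. This is (a).

Apply the same argument to $\int\arctan\underline V^s\,d\nu$ and $\int\arctan\overline V^s\,d\nu$, where $\nu$ is a probability measure equivalent to Lebesgue measure on $E$. For all but countably many $s$, the set $\{\underline V^s=\overline V^s\}$ has full measure, and hence is dense. It is a $G_\delta$ because $\overline V^s-\underline V^s$ is nonnegative and usc. Any function between the lsc $\underline V^s$ and the usc $\overline V^s$ is continuous where they agree. This is (b).

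For (c), put $\delta=2C_0/q$. The function $s\mapsto\underline V^s(p)$ is nonincreasing, with values in $[-C_0,C_0]$. By (a) and Theorem 1(d), the integral is at most
$$\int_I\big(\underline V^s(p)-\underline V^{s+\delta}(p)\big)\,ds\le2C_0\delta=4C_0^2/q.$$

For sharpness, take Example B and $p=(0,0)$. For $-1<s<0$ we have $\overline V^s(p)\ge\overline V(p)>3$, while $v_q^{\pm,s}(p)\le v_q^\pm(p)+q|s|<1+q|s|$. So the integral is at least $2/q$ for $q\ge2$. ∎

## 7. The formulation of [Az]

In this section $v^\pm$ denote the values defined in [Az], with its strongly nonanticipative, delayed r-strategies. Let
$$\hat v=\inf_\beta\ \sup_q\ \sup_{a\in\mathcal A^q(t,x)}J(t,x;a,\beta(a))$$
be the upper value without precommitment, in the notation of that paper.

**Corollary 5.** Assume only Assumptions 2.7 and 2.8 of [Az]. Thus drop the Lipschitz continuity of $f$ and $g$, subadditivity, and the terminal hypothesis. Then $v^-=v^+=\hat v$, and this function is continuous and is the unique bounded solution of (1).

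*Proof.* Hypotheses (H1), (H2) and (H3a) hold, with $A$ a point and no impulses for player 2. So $\underline V=\overline V$. The inequality $v^-\le v^+$ is the first half of the proof of [Az, Theorem 2.14], and uses none of the dropped assumptions. Clearly $v^+\le\hat v$. It suffices to prove $v^-\ge\underline V$ and $\hat v\le\overline V$.

Take the strategy of a certificate of length $n$. Against each control of the opponent it determines, instruction by instruction, a unique play $\tilde\pi$. Only the opponent's first $n$ impulses can affect its actions. Fix a grid of $[t,T]$ with mesh $h$. Let the player simulate $\tilde\pi$, and postpone each of his impulses or changes of control to the first grid time at or after it. Call the resulting play $\pi$.

By pathwise uniqueness, this strategy is strongly nonanticipative and delayed. Regard the opponent's control as a parameter in a separable metric space, under convergence in measure. Solutions of stochastic differential equations depending measurably on a parameter have jointly measurable versions [SY]. With these versions, Fubini's theorem at the finitely many grid times gives the r-strategy property.

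Suppose first that the total impulse cost in $\tilde\pi$ is at most a constant $r$. Then the number and sizes of the impulses are bounded, and $\sup_s|\tilde X_s|$ is bounded in $L^2$, uniformly over the opponent's controls. Let $S,\tilde S$ be the accumulated jumps in the two plays. Let $\omega$ be a modulus of continuity of the jump function on the relevant compact set.

Outside a set of times of measure at most $nh$, the continuous controls agree and $|S-\tilde S|\le n\omega(h)$. The latter bound also holds at $T$. The Burkholder–Davis–Gundy and Gronwall inequalities give
$$\mathbb E\sup_s\big|(X_s-S_s)-(\tilde X_s-\tilde S_s)\big|^2\le C\big(h+\omega(h)^2\big),$$
with $C$ independent of $h$ and of the opponent's control. The functions $f,g$ are bounded, and $f,g,c_1$ are uniformly continuous on compact sets. So the difference of the two payoffs tends to zero in $L^1$ as $h\to0$, uniformly over the opponent's controls.

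For player 1 the bound $r$ is automatic, so Lemma 4.1 gives $v^-\ge\underline V$.

For player 2, opposing controls with $\mathbb EK_1>2C_0$ give $J\le-C_0\le\overline V(p)$. For the other controls, $\mathbb P(K_1>r)\le2C_0/r$. Truncate the impulse control just before its cost exceeds $r$, and apply the estimate above. The impulse costs are the same in $\pi$ and $\tilde\pi$, so
$$|J(\pi)-J(\tilde\pi)|\le o(1)+4C_0^2/r$$
uniformly. Let $h\to0$ and then $r\to\infty$. Lemma 4.1 gives $\hat v\le\overline V$. ∎
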